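\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\NN{\mathcal{N}}
\def\ZZ{\mathcal{Z}}
\def\e{\varepsilon}
\def\D{\Delta}
\def\etc{,\ldots,}
\def\rowprod{\otimes_r}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\| #1 \|}

\begin{document}

\title{Row products of random matrices up to the square case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
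Let $A$ be the row product of $K$ independent $d\times n$ matrices with independent, bounded, centered, non-degenerate entries. Put $N=d^K$ and $k=N-n+1$. We prove that for every $n\le N$, outside an event of probability $Ce^{-c\min(k,d)}$, all unit vectors $x$ satisfy
\[
 \norm{Ax}_1\ge \frac{ck}{\sqrt{\log(eN/k)}},\qquad \norm{Ax}_2\ge \frac{ck}{\sqrt N}.
\]
The second bound is sharp, and so is the first one for $k\ge\log N$. In particular, Rudelson's $\ell_1$ estimate, known for $n\le cN/\log_{(q)}d$, holds for all $n\le(1-\e)N$. The second bound answers a question of Vershynin for bounded entries and fixed $K$.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how much a row product of independent random matrices can shrink a vector, in the $\ell_1$ and in the $\ell_2$ norm. Such products appear in data privacy \cite{KRSU} and, under the name of Khatri--Rao products, in tensor computations. Their entries are strongly dependent: a matrix with $d^Kn$ entries is built from only $Kdn$ random variables.

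\begin{definition}
The row product $A=\D_1\rowprod\dots\rowprod\D_K$ of $d\times n$ matrices is the $d^K\times n$ matrix whose $j$-th column is the tensor product of the $j$-th columns of $\D_1\etc\D_K$. Following \cite{R}, we say that $\xi$ is a $\delta$ random variable if $|\xi|\le1$, $\E\xi=0$ and $\E\xi^2\ge\delta^2$.
\end{definition}

From now on the entries of $\D_1\etc\D_K$ are independent $\delta$ random variables, not necessarily identically distributed. Constants depend only on $K$ and $\delta>0$. For $n\le d^K$ we write
\[
 N=d^K,\qquad k=N-n+1,
\]
\[
 \mu(A)=\min_{x\in S^{n-1}}\norm{Ax}_1,\qquad s_n(A)=\min_{x\in S^{n-1}}\norm{Ax}_2 .
\]

Rudelson \cite[Theorem 1.3]{R} proved that for $n\le N$
\begin{equation}\label{norm}
 \P\big(\norm{A}>C\sqrt N\big)\le e^{-cd}.
\end{equation}
His main result \cite[Theorem 1.6]{R} is that $\mu(A)\ge cN$, and hence $s_n(A)\ge c\sqrt N$, with probability $1-Ce^{-cd}$, provided that
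\[
 n\le \frac{cN}{\log_{(q)}d}.
\]
Here $\log_{(q)}$ is the $q$ times iterated logarithm, and the constants also depend on $q$.

For $n=(1-\e)N$, Vershynin \cite{V} obtained $s_n(A)\ge\sqrt\e/2$ with high probability. His result covers subgaussian entries of unit variance and allows $K$ to grow. He asked whether this bound can be raised to order $\e\sqrt N$, as in the case $K=1$ \cite{RV2}. Dai and Wang \cite{DW} extended his estimate to sparse and heavy-tailed factors. In the related model of tensor powers of sign vectors, Luh \cite{Lu} recently proved linear independence up to the exact dimension threshold, and left open the question of conditioning. We know of no $\ell_1$ bound of order $N$ for $K\ge2$ and $n$ proportional to $N$.

Our main result covers all $n\le N$.

\begin{theorem}\label{t: main}
For every $n\le N$, with probability at least $1-Ce^{-c\min(k,d)}$,
\[
 \mu(A)\ge\frac{ck}{\sqrt{\log(eN/k)}}\qquad\text{and}\qquad s_n(A)\ge \frac{ck}{\sqrt N}.
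\]
\end{theorem}

Thus, for every fixed $\e>0$, the conclusion of Rudelson's theorem holds whenever $n\le(1-\e)N$, with a probability bound of the same form. Since $k/\sqrt N\ge\sqrt N-\sqrt{n-1}$, the second inequality has the same order as the Rudelson--Vershynin bound for independent entries \cite{RV2}. It answers Vershynin's question for bounded entries and fixed $K$. The term $e^{-cd}$ is unavoidable, because a column of $\D_1$ may vanish with this probability \cite{R}.

The bounds themselves are sharp for every choice of $\delta$ random entries.

\begin{theorem}\label{t: upper}
For every $n\le N$, with probability at least $1-Ce^{-c\min(k,d)}$, we have $s_n(A)\le Ck/\sqrt N$ and, if $k\ge\log N$,
\[
 \mu(A)\le\frac{Ck}{\sqrt{\log(eN/k)}}.
\]
\end{theorem}

For bounded $k$ the probability bound in Theorem \ref{t: main} says nothing. This case is covered by the next theorem, since deleting columns cannot decrease either minimum.

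\begin{theorem}\label{t: square}
If $n=N\ge2$, then for all $t\ge0$
\[
 \P\Big(\mu(A)\le\frac{t}{\sqrt{\log N}}\ \text{ or }\ s_N(A)\le\frac t{\sqrt N}\Big)\le Ct+Cd^{-c}.
\]
\end{theorem}

Theorem \ref{t: main} and \eqref{norm} show that random simple tensors span Kashin subspaces of any proportional dimension.

\begin{corollary}\label{c: Kashin}
If $0<\e<1$ and $n\le(1-\e)N$, then with probability at least $1-Ce^{-c\min(\e N,d)}$ every $y\in A\R^n$ satisfies
\[
 \frac{c\e}{\sqrt{\log(e/\e)}}\,\sqrt N\norm y_2\le\norm y_1\le\sqrt N\norm y_2 .
\]
\end{corollary}

For comparison, the constant recorded in \cite{RV3} for sign matrices with $K=1$ is $c\e^2$; see also \cite{AFMS}.

Section \ref{s: privacy} gives an application to contingency tables. Section \ref{s: notation} collects the tools, and Section \ref{s: outline} describes the argument. Its three components occupy Sections \ref{s: sparse}--\ref{s: block}. They are combined in Section \ref{s: lower} to prove Theorems \ref{t: main} and \ref{t: square}. Theorem \ref{t: upper} is proved in Section \ref{s: upper}.

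\section{Noise in contingency tables}\label{s: privacy}

In the model of \cite{KRSU,R}, a $d\times n$ zero-one matrix $D$ lists the public attributes of $n$ individuals, and $x\in\{0,1\}^n$ is a secret attribute. Let $T$ be the $\binom dK\times n$ matrix whose rows are the entrywise products of $K$ distinct rows of $D$. The released table contains $Tx+w$, where $w$ is noise. Theorem \ref{t: main} removes the iterated logarithm from the number of individuals allowed in \cite[Theorem 2.1]{R}.

\begin{corollary}
Let the entries of $D$ be independent, with $\P(D_{ij}=1)=p_i\in[p',p'']\subset(0,1)$. If $n\le\frac12\lfloor d/(2K)\rfloor^K$, then with probability at least $1-Ce^{-cd}$ we have $\norm{Tx}_1\ge cd^K\norm x_2$ for all $x\in\R^n$. The constants depend on $K,p',p''$.
\end{corollary}

\begin{proof}
We use the reduction of \cite{R}. Choose $K\lfloor d/(2K)\rfloor$ disjoint pairs $(i,i')$ of rows and split them into $K$ equal groups. Let $\D_l$ have the rows $p_{i'}D_i-p_iD_{i'}$, where $(i,i')$ runs over the $l$-th group. These matrices have independent $\delta$ random entries with $\delta=\delta(p',p'')$. Each row of their row product $A$ is a combination of $2^K$ rows of $T$ with coefficients in $[-1,1]$, and no row of $T$ is used twice. Hence $\norm{Tx}_1\ge\norm{Ax}_1$, and Theorem \ref{t: main} applies.
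\end{proof}

If $x'$ minimizes $\norm{Tx'-(Tx+w)}_1$, then $\norm{T(x-x')}_1\le2\norm w_1$. So noise of average size $o(\sqrt n)$ gives $\norm{x-x'}_2=o(\sqrt n)$, and rounding $x'$ reveals all but $o(n)$ secret bits. Decoding of this kind was applied to contingency tables by De \cite{De}.

\section{Notation and preliminary results}\label{s: notation}

Put $M=d^{K-1}$, $\kappa=\delta^{2K}$ and $\Lambda=\log(eN/k)$. The columns of $A$ are denoted by $X_j$. They are independent, and their covariance matrices $\Sigma_j$ are diagonal, with $\kappa I\preceq\Sigma_j\preceq I$. We write $P_E$ for the orthogonal projection onto $E$, and $B_1^N$ for the unit ball of $\ell_1^N$. A vector is $s$-sparse if it has at most $s$ non-zero coordinates. We assume throughout that $d$ exceeds a large constant; otherwise the theorems hold by increasing $C$.

A subset of the unit ball of an $m$-dimensional normed space has an $\e$-net of cardinality at most $(3/\e)^m$ for $\e\le1$. We use the Hoeffding, bounded differences, symmetrization, contraction and Gaussian concentration inequalities in their standard forms \cite{BLM}.

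By Talagrand's theorem, a convex $L$-Lipschitz function $f$ of independent variables with values in $[-1,1]$ satisfies
\begin{equation}\label{Tal}
 \P(|f-\E f|\ge t)\le C\exp(-ct^2/L^2).
\end{equation}
As in \cite{R,V}, this remains true if the variables form at most $K$ groups and $f$ is convex and $L$-Lipschitz in each group separately. Indeed, one applies \eqref{Tal} to each martingale difference obtained by exposing one group at a time.

The matrix Chernoff inequality \cite[Theorem 5.1.1]{Tr} shows that independent vectors $Z_j\in\R^m$ with $\norm{Z_j}_2\le R$ satisfy
\begin{equation}\label{Chernoff}
 \E\Big\|\sum_j Z_jZ_j^T\Big\|\le2\Big\|\sum_j\E Z_jZ_j^T\Big\|+R^2\log m .
\end{equation}

The next lemma is Maurey's empirical method \cite{P}.

\begin{lemma}\label{l: Maurey}
Let $T$ be a matrix with $N$ columns of Euclidean norm at most $R$, and let $0\le\ell\le N$ be an integer. Then $TB_1^N$ is covered by at most $(3eN/\ell)^\ell$ Euclidean balls of radius $2R/\sqrt{\ell+1}$. Their centers lie in the range of $T$ and include $0$. (For $\ell=0$ there is one ball.)
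\end{lemma}

\begin{proof}
The case $\ell=0$ is clear. Any $y\in B_1^N$ is the mean of a random element of $\{0,\pm e_1\etc\pm e_N\}$. The average $\bar y$ of $\ell$ independent copies satisfies $\E\norm{Ty-T\bar y}_2^2\le R^2/\ell$. There are at most $\binom{2N+\ell}{\ell}$ possible averages.
\end{proof}

Since $\ell\log(6eN/\ell)$ increases on $[0,N]$, for $k\le m\le N$ and $0<t\le1$ we have
\begin{equation}\label{count}
 \ell\le tm/\Lambda\quad\Longrightarrow\quad(6eN/\ell)^\ell\le\exp\big(tm\log(50/t)\big).
\end{equation}

We index the coordinates of $\R^N$ by $[d]^K$. For $S\subset[K]$, let $y_{[S]}$ be the vector $y$ written as a matrix with rows indexed by $[d]^S$ and columns indexed by $[d]^{S^c}$. Set
\[
 \phi(y)=\max\Big(\norm y_\infty,\ \max_{\emptyset\ne S\subsetneq[K]}\norm{y_{[S]}}\Big),\qquad
 \phi(E)=\max_{y\in E\cap S^{N-1}}\phi(y).
\]

\begin{lemma}\label{l: tensor}
Let $X=\xi^1\otimes\dots\otimes\xi^K$ be a column of $A$. For every unit vector $y$, every $N\times N$ matrix $H$, and every $m$-dimensional subspace $E\subset\R^N$:
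\begin{enumerate}
\item[(a)] $\E\pr yX^4\le3^K$;
\item[(b)] $\Var\pr{HX}X\le Cd^{K-1}\norm H_{HS}^2$;
\item[(c)] $\Var\norm{P_EX}_2^2\le C(m^2\phi(E)^2+m)$;
\item[(d)] $\P(|\pr yX|\le t)\le C(t+\phi(y))$ for all $t\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $K=1$, part (a) follows by expanding the fourth power. The general case follows by induction and Minkowski's inequality.

For (b) and (c) we expand in partial traces; compare \cite{BKW}. Write $\xi^l(\xi^l)^T=\Sigma^l+W_l$ with $\E W_l=0$. Direct computation gives $\E\pr G{W_l}^2\le2\norm G_{HS}^2$ for every matrix $G$. By independence, the covariance operator of $W_S=\bigotimes_{l\in S}W_l$ has norm at most $2^{|S|}$. Expanding $XX^T=\bigotimes_l(\Sigma^l+W_l)$, we get
\[
 \pr{HX}X=\sum_{S\subset[K]}\pr{H_S}{W_S},\qquad
 (H_S)_{ij}=\sum_{u\in[d]^{S^c}}\sigma_u^2H_{(i,u),(j,u)},
\]
where $\sigma_u^2\in[0,1]$ is a product of variances. The terms are orthogonal, so
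\begin{equation}\label{var}
 \Var\pr{HX}X\le2^K\sum_{S\ne\emptyset}\norm{H_S}_{HS}^2 .
\end{equation}
By the Cauchy--Schwarz inequality, $\norm{H_S}_{HS}^2\le d^{K-|S|}\norm H_{HS}^2$, which gives (b). If $H=yy^T$ and $\emptyset\ne S\ne[K]$, then $0\preceq H_S\preceq y_{[S]}y_{[S]}^T$, so $\norm{H_S}_{HS}\le\phi(y)$. Summing over an orthonormal basis of $E$ gives $\norm{(P_E)_S}_{HS}\le m\phi(E)$. Since $\norm{P_E}_{HS}^2=m$, part (c) follows.

For (d), write $X=X'\otimes\xi^K$, $Y=y_{[\{1\etc K-1\}]}$ and $w=Y^TX'$, so that $\pr yX=\pr w{\xi^K}$. We have $\E\norm w_2^2\ge\kappa$. Apply \eqref{var} to $X'$ and $H=YY^T$. Again $0\preceq H_S\preceq y_{[S]}y_{[S]}^T$, so $\Var\norm w_2^2\le C\phi(y)^2$. Thus $\P(\norm w_2^2<\kappa/2)\le C\phi(y)^2$. The columns of $Y$ have norm at most $\phi(y)$, so (a) gives $\E\norm w_3^3\le C\phi(y)$. When $\norm w_2^2\ge\kappa/2$, the Berry--Esseen theorem bounds the conditional probability of $|\pr w{\xi^K}|\le t$ by $C(t+\norm w_3^3)$. Averaging proves (d).
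\end{proof}

\section{Outline of the proof}\label{s: outline}

As in \cite{LPRT,RV1}, we split the sphere into almost sparse and spread vectors. For the former we follow \cite{R} in conditioning on $\D_1\etc\D_{K-1}$. The iterated logarithm in \cite{R} originates in an operator norm which enters the small ball estimate. In Section \ref{s: sparse} we replace it by a Schatten $4$-norm, which carries no logarithm in the critical range.

For spread vectors we use the block reduction of \cite{RV2}. Let $J$ be a set of about $\theta k$ columns, where $\theta$ is a small constant, and let $P$ project onto a subspace orthogonal to all other columns. Then $PAx$ involves only the columns in $J$, which are independent of $P$. Section \ref{s: block} shows that $PAx$ stays away from any fixed set of $e^{|J|}$ points. The point $0$ gives the $\ell_2$ bound. The $\ell_1$ bound follows if $PB_1^N$ is well approximated by $e^{|J|}$ points. By Lemma \ref{l: Maurey}, this reduces to the estimate
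\[
 \max_i\norm{Pe_i}_2^2\le C(k+\log N)/N .
\]

This delocalization estimate is the main step. For normal vectors of matrices with i.i.d.\ entries, such a bound is due to Nguyen and Vu \cite{NV}. Our rows are dependent, so in Section \ref{s: kernel} we expose the columns one at a time. Each column multiplies the squared distance from $e_i$ to the current span by about $1-1/l$ on average, where $l$ is the current codimension. The coefficient $1$ in front of $1/l$ matters: a smaller one would give a wrong power of $k/N$. To obtain it, we show that every fixed quadratic form becomes almost a multiple of the Euclidean one on the orthogonal complement of the exposed columns.

\section{Almost sparse vectors}\label{s: sparse}

Let $U=\D_1\rowprod\dots\rowprod\D_{K-1}$, with columns $U_j\in\R^M$. For $K=1$ it is a row of ones. Let $D_x$ be the diagonal matrix with diagonal $x$.

\begin{lemma}\label{l: U}
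With probability at least $1-Ce^{-cd}$, we have $\norm{U_j}_2^2\ge cM$ for all $j$, and
\[
 \norm{UD_x^2U^T}_{HS}^2\le C\big(M\norm x_2^4+M^2\norm x_4^4\log d\big)\quad\text{for all }x\in\R^n .
\]
\end{lemma}

\begin{proof}
We may assume that $K\ge2$. The first claim follows from Hoeffding's inequality applied to each factor of each $U_j$.

Regard $Z_j=U_jU_j^T-\E U_jU_j^T$ as vectors in $\R^{M^2}$. Their norms are at most $2M$. By Lemma \ref{l: tensor}(b) with $K-1$ factors, their covariance operators have norm at most $Cd^{K-2}$. Let $Z$ be the matrix with columns $Z_j$. Since $nd^{K-2}\le M^2$, inequality \eqref{Chernoff} gives $\E\norm Z^2\le CM^2\log d$. Also,
\[
 \norm{UD_x}_{S_4}^2=\norm{UD_x^2U^T}_{HS}\le\sqrt M\norm x_2^2+\norm Z\,\norm x_4^2,
\]
where $S_4$ denotes the Schatten norm. Hence the function
\[
 F=\sup_{x\ne0}\frac{\norm{UD_x}_{S_4}}{M^{1/4}\norm x_2+M^{1/2}\norm x_4\log^{1/4}d}
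\]
satisfies $\E F\le C$. It is convex in each $\D_l$. Replacing $\D_l$ by $\D_l'$ changes $UD_x$ by at most $d^{(K-2)/2}\norm x_\infty\norm{\D_l-\D_l'}_{HS}$ in the Hilbert--Schmidt norm. So $F$ is $d^{-1/2}$-Lipschitz in each $\D_l$, and \eqref{Tal} gives $\P(F>\E F+1)\le Ce^{-cd}$.
\end{proof}

\begin{lemma}\label{l: Levy}
Fix $U$ satisfying the conclusion of Lemma \ref{l: U}. For all $x\in S^{n-1}$ and $y\in\R^N$,
\[
 \P\big(\norm{(U\rowprod\D_K)x-y}_1\le cN\big)\le
 C\exp\Big(-cd-c\min\Big(N,\frac{d}{\norm x_\infty^2\log d}\Big)\Big).
\]
\end{lemma}

\begin{proof}
Put $B=UD_x$, $\Gamma=BB^T$ and $R^2=\norm\Gamma_{HS}^2+M^2\norm x_4^4$. Then
\[
 R^2\le2M^2\qquad\text{and}\qquad R^2\le C(M+M^2\norm x_\infty^2\log d).
\]
So it suffices to bound the probability by $C\exp(-cdM^2/R^2)$. Let $\zeta_1\etc\zeta_d$ be the rows of $(\D_K-\D_K')/2$, where $\D_K'$ is an independent copy of $\D_K$. For every $t$,
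\begin{equation}\label{symm}
 \P\big(\norm{(U\rowprod\D_K)x-y}_1\le t\big)^2\le\P\Big(\sum_{a=1}^d\norm{B\zeta_a}_1\le t\Big).
\end{equation}

Let $\zeta$ be one of these rows. Its coordinates are independent, symmetric and bounded by $1$, and their variances satisfy $\sigma_j^2\ge\delta^2/2$. Let $b_i$ be the rows of $B$, and put $S_i=\pr{b_i}\zeta$ and $h_i=\sin S_i$. Since $\norm{b_i}_2\le1$, we have $\E S_i^4\le4\E S_i^2$. The inequality $s\sin s\ge s^2-s^4/6$ then gives
\begin{equation}\label{corr}
 \E\pr h{B\zeta}\ge\frac13\sum_i\E S_i^2\ge\frac{\delta^2}6\norm B_{HS}^2\ge c_1M .
\end{equation}

If $|\beta_j|\le2|x_j|$ for all $j$, then comparing the factors one at a time yields
\[
 \Big|\prod_j\E\cos(\beta_j\zeta(j))-\exp\Big(-\frac12\sum_j\sigma_j^2\beta_j^2\Big)\Big|\le C\norm x_4^4 .
\]
Apply this to $\beta=b_i\pm b_l$ and use $2h_ih_l=\cos(S_i-S_l)-\cos(S_i+S_l)$. We get $|\E h_ih_l|\le|\Gamma'_{il}|+C\norm x_4^4$, where $\Gamma'$ is the covariance matrix of $B\zeta$. As $0\preceq\Gamma'\preceq\Gamma$,
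\begin{equation}\label{grad}
 \E\norm{B^Th}_2^2=\sum_{i,l}\Gamma_{il}\,\E h_ih_l\le\norm\Gamma_{HS}\big(\norm\Gamma_{HS}+CM\norm x_4^4\big)\le CR^2 .
\end{equation}

Define
\[
 f(v)=\max\{\pr u{Bv}:\ \norm u_\infty\le1,\ \norm{B^Tu}_2\le LR\}.
\]
This function is convex and $LR$-Lipschitz, and $0\le f(v)\le\norm{Bv}_1$. By \eqref{grad}, the choice $u=h$ is allowed outside an event of probability $C/L^2$. Since $\E\norm{B\zeta}_1^2\le M^2$, estimate \eqref{corr} and the Cauchy--Schwarz inequality give $\E f(\zeta)\ge c_1M-CM/L\ge c_1M/2$ for a large constant $L$. Now apply \eqref{Tal} to $\sum_af(\zeta_a)$, whose Lipschitz constant is at most $\sqrt dLR$. For $t=c_1N/4$ it bounds the right side of \eqref{symm} by $C\exp(-cdM^2/R^2)$.
\end{proof}

\begin{lemma}\label{l: sparse}
There are constants $\gamma,\rho\in(0,1)$ such that, with probability at least $1-Ce^{-cd}$, we have $\norm{Ax}_1\ge cN$ for every unit vector $x$ within distance $\rho$ of a $\gamma N$-sparse vector.
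\end{lemma}

\begin{proof}
We discard the exceptional events of \eqref{norm} and Lemma \ref{l: U}. Then $\norm{Az}_1\le CN\norm z_2$ for all $z$. Therefore a lower bound $cN$ on a set extends, with a smaller constant, to a neighborhood of constant radius. We prove such a bound for $s$-sparse unit vectors successively for
\[
 s=d^{1/2},\ d,\ d^{3/2}\etc d^{K-1/2},\ \gamma N .
\]
The constants change only $2K$ times. Any set of $s$-sparse unit vectors has a net of a given constant mesh with at most $(CN/s)^s$ points. For $s=d^{1/2}$, the bound $Ce^{-cd}$ of Lemma \ref{l: Levy} and the union bound suffice.

Suppose the bound holds within distance $\rho$ of the $s$-sparse vectors, and let $s'$ be the next level. Let $x$ be an $s'$-sparse unit vector outside this neighborhood. Deleting its $\lfloor s\rfloor$ largest coordinates leaves a vector $x'$ with $\norm{x'}_2>\rho$ and $\norm{x'}_\infty\le s^{-1/2}$. Condition on $U$ and on the columns of $\D_K$ indexed by the deleted coordinates. Lemma \ref{l: Levy}, applied to $x'/\norm{x'}_2$, gives
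\[
 \P(\norm{Ax}_1\le c\rho N\mid U)\le C\exp\big(-c'\min(N,ds/\log d)\big).
\]
If $s'=s\sqrt d\le N/\sqrt d$, this exponent dominates $s'\log(CN/s')$. At the last step the exponent equals $c'N$, which dominates $\gamma N\log(C/\gamma)$ for small $\gamma$. In both cases the union bound over a net of such vectors $x$ gives failure probability at most $Ce^{-cd}$.
\end{proof}

We call the unit vectors not covered by Lemma \ref{l: sparse} \emph{spread}. A spread vector has more than $\gamma N$ coordinates of absolute value at least $\rho/\sqrt n$.

\section{Delocalization of the orthogonal complement}\label{s: kernel}

Adding independent columns if necessary, define subspaces
\[
 \R^N=E_N\supset E_{N-1}\supset\dots\supset E_1
\]
as follows. If $X_{N-m+1}$ is not orthogonal to $E_m$, put $E_{m-1}=E_m\cap X_{N-m+1}^\perp$. Otherwise let $E_{m-1}$ be a hyperplane of $E_m$, chosen by a fixed measurable rule. Thus $\dim E_m=m$, and $E_m$ is determined by and orthogonal to $X_1\etc X_{N-m}$. Write $P_m=P_{E_m}$.

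The first lemma says that the passage from $E_{4m}$ to $E_m$ creates an angle with a prescribed subspace.

\begin{lemma}\label{l: angle}
There are constants $\beta,\eta\in(0,1)$ with the following property. Let $F\subset E$ be fixed subspaces with $\dim E=4m$. Assume that
\[
 \text{\rm(i)}\ \dim F\le\beta m,\qquad\text{or}\qquad\text{\rm(ii)}\ \dim F\le2m\ \text{ and }\ \phi(E)\le\beta .
\]
Let $J$ be a set of $3m$ column indices. Then, with probability at least $1-2e^{-cm}$, every unit vector $y\in E$ orthogonal to all $X_j$, $j\in J$, satisfies $\dist(y,F)\ge\eta$.
\end{lemma}

\begin{proof}
Put $p=\kappa^2/(4\cdot3^K)\le1/12$. By Lemma \ref{l: tensor}(a) and the Paley--Zygmund inequality, $\P(\pr f{X_j}^2\ge\kappa/2)\ge p$ for every unit vector $f$. As in the small ball method \cite{KM}, consider
\[
 G=\sup_{h\in E,\ \norm h_2\le1}\ \sum_{j\in J}\min\big(1,|\pr h{X_j}|/L\big).
\]
Symmetrization and contraction give
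\[
 \E G\le\frac{3m}L+\frac4L\Big(\sum_{j\in J}\E\norm{P_EX_j}_2^2\Big)^{1/2}\le\frac{17m}L .
\]
Take $L=17/p$. By the bounded differences inequality, $G\le2pm$ with probability at least $1-e^{-cm}$.

Let $\NN$ be an $\eta$-net of the unit sphere of $F$ with $|\NN|\le(3/\eta)^{\dim F}$. Suppose that $G\le2pm$ and that some $y$ violates the conclusion. Then $\norm{f-y}_2\le3\eta$ for some $f\in\NN$. Since $\pr f{X_j}=\pr{f-y}{X_j}$,
\begin{equation}\label{few}
 \big|\{j\in J:\ |\pr f{X_j}|\ge3L\eta\}\big|\le2pm .
\end{equation}

We will have $\beta\le\eta$. In case (ii), Lemma \ref{l: tensor}(d) bounds the probability of \eqref{few} for a fixed $f$ by $2^{3m}(C\eta)^{5m/2}$. Choose $\eta$ so small that the product of this bound and $(3/\eta)^{2m}$ is at most $e^{-m}$, and that $3L\eta\le\sqrt{\kappa/2}$. In case (i), the cardinality in \eqref{few} has mean at least $3pm$. Hoeffding's inequality bounds the probability of \eqref{few} by $e^{-2p^2m/3}$, which absorbs $|\NN|\le(3/\eta)^{\beta m}$ for small $\beta$.
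\end{proof}

\begin{lemma}\label{l: flat}
There is a constant $\alpha>0$ such that the following holds for $1\le m\le N$.
\begin{enumerate}
\item[(a)] With probability at least $1-Ce^{-c\max(m,\sqrt d)}$,
\[
 \phi(E_m)\le C(m/N+d^{-1/2})^\alpha .
\]
\item[(b)] For a fixed matrix $0\preceq\Sigma\preceq I$, let $\osc_m(\Sigma)$ be the difference between the maximum and the minimum of $\pr{\Sigma y}y$ on the unit sphere of $E_m$. With probability at least $1-Ce^{-cm}$,
\[
 \osc_m(\Sigma)\le C(m/N)^\alpha .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The subspaces are nested, so we may assume that $m\ge M\sqrt d$. Fix a subspace $W$ of dimension at most $M$, and put $h(l)=\norm{P_WP_l}$. Let $m\le l\le N/4$. Conditionally on $E_{4l}$, apply Lemma \ref{l: angle}(i) with $E=E_{4l}$ and $F=P_{4l}W$. Every $y\in E_{4l}$ satisfies $P_Wy=P_WP_Fy$. Hence, with probability at least $1-2e^{-cl}$,
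\[
 h(l)\le\sqrt{1-\eta^2}\;h(4l).
\]
Using this for $l=m,4m,16m,\ldots$, we get $h(m)\le C(m/N)^\alpha$ with probability at least $1-Ce^{-cm}$.

Now let $W$ run over the coordinate axes and over the subspaces $w\otimes\R^{[d]^{S^c}}$, where $\emptyset\ne S\subsetneq[K]$ and $w$ belongs to a $(1/2)$-net of the unit sphere of $\R^{[d]^S}$. Then $\phi(y)\le2\max_W\norm{P_Wy}_2$. The number of these subspaces is at most $N+2^K6^M\le e^{cm/2}$, so the union bound proves (a).

(b) By (a), if $l\le c_1N$ for a small constant $c_1$, then $\phi(E_{4l})\le\beta$ with probability at least $1-Ce^{-cl}$. Condition on such an $E_{4l}$. Let $\lambda_-$ and $\lambda_+$ be the extreme eigenvalues of the compression of $\Sigma$ to $E_{4l}$, and let $\lambda_0$ be their midpoint. One of the spectral subspaces corresponding to $(\lambda_0,\lambda_+]$ and $[\lambda_-,\lambda_0)$ has dimension at most $2l$. Apply Lemma \ref{l: angle}(ii) with this subspace as $F$. In the first case, every unit vector $y\in E_l$ then satisfies
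\[
 \lambda_-\le\pr{\Sigma y}y\le\lambda_+-\eta^2(\lambda_+-\lambda_0),
\]
and the second case is symmetric. So $\osc_l(\Sigma)\le(1-\eta^2/2)\osc_{4l}(\Sigma)$ with probability at least $1-Ce^{-cl}$. Iterating over the values $l=4^im\le c_1N$ proves (b).
\end{proof}

\begin{theorem}\label{t: deloc}
For every fixed unit vector $v\in\R^N$ and $1\le m\le N$,
\[
 \P\big(\norm{P_mv}_2^2>Cm/N\big)\le Ce^{-cm}.
\]
\end{theorem}

\begin{proof}
Let $m<l\le N$. Write $X=X_{N-l+1}$ and $\Sigma=\Sigma_{N-l+1}$, and let $\E_l$ denote expectation conditional on $X_1\etc X_{N-l}$. Let $u\in E_l$ be a unit vector, determined by these columns, with $P_lv=\norm{P_lv}_2u$. Put
\[
 \tau=\E_l\norm{P_lX}_2^2=\tr(P_l\Sigma)\ge\kappa l,\qquad
 \nu_l=\frac{\pr uX^2}{\max(\tau,\norm{P_lX}_2^2)} .
\]
The definition of $E_{l-1}$ gives $\norm{P_{l-1}v}_2^2\le(1-\nu_l)\norm{P_lv}_2^2$. Hence
\begin{equation}\label{product}
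 \norm{P_mv}_2^2\le\exp\Big(-\sum_{l=m+1}^N\nu_l\Big).
\end{equation}

The number $\tau/l$ is the average of $\pr{\Sigma y}y$ over the unit sphere of $E_l$. Therefore $\E_l\pr uX^2\ge\tau/l-\osc_l(\Sigma)$. Next use
\[
 \frac1{\max(\tau,q)}\ge\frac1\tau-\frac{|q-\tau|}{\tau^2},
\]
together with the Cauchy--Schwarz inequality and Lemma \ref{l: tensor}(a),(c). This gives
\[
 \E_l\nu_l\ge\frac1l-\frac Cl\Big(\osc_l(\Sigma_{N-l+1})+\phi(E_l)+l^{-1/2}\Big).
\]
The bounds of Lemma \ref{l: flat} for the quantities on the right hold for all $l>m$ with probability at least $1-Ce^{-cm}$. The resulting errors are summable:
\[
 \sum_{l\le N}\frac1l\Big((l/N)^\alpha+d^{-\alpha/2}+l^{-1/2}\Big)\le C .
\]
So, with this probability,
\begin{equation}\label{drift}
 \sum_{l=m+1}^N\E_l\nu_l\ge\log(N/m)-C .
\end{equation}

Lemma \ref{l: tensor}(a) also shows that $\E_l\nu_l^2\le C/l^2$ always holds. Since $\nu_l\ge0$, we have $\E_le^{-m\nu_l}\le\exp(-m\E_l\nu_l+Cm^2/l^2)$. Successive conditioning yields
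\[
 \E\exp\Big(m\sum_{l=m+1}^N(\E_l\nu_l-\nu_l)\Big)\le e^{C_1m}.
\]
Thus $\sum_l(\E_l\nu_l-\nu_l)\le C_1+1$ with probability at least $1-e^{-m}$. Combining this with \eqref{product} and \eqref{drift} completes the proof.
\end{proof}

Apply the theorem to each $e_i$, with $\min(N,m+\lceil C\log N\rceil)$ in place of $m$. Since the subspaces are nested, the union bound gives
\begin{equation}\label{deloc}
 \P\Big(\max_i\norm{P_me_i}_2^2>C\,\frac{m+\log N}N\Big)\le\frac CN\,e^{-cm}.
\end{equation}

\section{Small ball estimates for a block of columns}\label{s: block}

For $a\in(0,1)$ let $\ZZ_a^r$ be the set of vectors $z\in\R^r$ such that $\norm z_2\le\sqrt r/a$ and $|z_j|\ge a$ for at least $ar$ indices $j$.

\begin{lemma}\label{l: block}
For every $a\in(0,1)$ there are $\eta,\theta\in(0,1)$ with the following property. Let $E$ be a fixed subspace with $\dim E=m$ and $\phi(E)\le\theta$. Let $1\le r\le\theta m$, and let $\NN\subset E$ be a fixed set of at most $e^r$ points. Then the matrix $Y$ with columns $Y_j=P_EX_j$, $j=1\etc r$, satisfies
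\[
 \P\big(\exists z\in\ZZ_a^r:\ \dist(Yz,\NN)\le\eta\sqrt{rm}\big)\le2e^{-r}.
\]
\end{lemma}

\begin{proof}
In this proof the constants may depend on $a$, but not on $\eta$ or $\theta$. We choose $\eta\le a/2$ small, and then $\theta$ small in terms of $\eta$.

\emph{Step 1: one vector.} Fix $z\in\ZZ_{a/2}^r$ and $w\in E$. By the bound on $\norm z_2$, the set $J'=\{j: a/2\le|z_j|\le4a^{-3/2}\}$ has cardinality $p\ge ar/4$. Let $g$ be a standard Gaussian vector in $E$, and put
\[
 \psi_j(g)=\Big|\E_{X_j}\exp\Big(\frac{iz_j\pr g{X_j}}{\eta\sqrt m}\Big)\Big| .
\]
The formula for the Gaussian characteristic function and H\"older's inequality give
\begin{equation}\label{Fourier}
 \E\exp\Big(-\frac{\norm{Yz-w}_2^2}{2\eta^2m}\Big)\le\E\prod_{j\in J'}\psi_j(g)\le\prod_{j\in J'}\big(\E\psi_j(g)^p\big)^{1/p}.
\end{equation}

Let $j\in J'$, and let $Y_j'$ be an independent copy of $Y_j$. The variable $\norm{Y_j-Y_j'}_2^2$ has mean at least $2\kappa m$. Its variance is at most $C\theta m^2$, by Lemma \ref{l: tensor}(c) and the bounds $\E\pr{Y_j}{Y_j'}^2\le m$ and $m\ge1/\theta$. Hence
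\[
 \E\psi_j(g)^2=\E\exp\Big(-\frac{z_j^2\norm{Y_j-Y_j'}_2^2}{2\eta^2m}\Big)\le e^{-2c/\eta^2}+C\theta .
\]
Since $\Sigma_j\preceq I$, the function $\psi_j$ is Lipschitz with constant $C/(\eta\sqrt m)$. Gaussian concentration and $p\le\theta m$ now give
\[
 \big(\E\psi_j^p\big)^{1/p}\le\E\psi_j+\frac{C\sqrt p}{\eta\sqrt m}\le e^{-c/\eta^2}+\frac{C\sqrt\theta}\eta\le2e^{-c/\eta^2},
\]
if $\theta$ is small enough. By \eqref{Fourier} and Markov's inequality,
\begin{equation}\label{one z}
 \P\big(\norm{Yz-w}_2\le2\eta\sqrt{rm}\big)\le C^re^{-cr/\eta^2}.
\end{equation}

\emph{Step 2: all vectors.} We use boxes adapted to the lengths of the columns, an idea from \cite{RT,Li}. Let $V$ be the volume of the set
\[
 \{z'\in\ZZ_{a/2}^r:\ \dist(Yz',\NN)\le2\eta\sqrt{rm}\}.
\]
The volume of $\ZZ_{a/2}^r$ is at most $C^r$, so \eqref{one z} gives $\E V\le C^re^{-cr/\eta^2}$.

Put $\lambda_j=\min(1,\sqrt m/\norm{Y_j}_2)$. Then $\E\lambda_j^{-1}\le2$, so $\prod_j\lambda_j\ge6^{-r}$ outside an event of probability $3^{-r}$. Suppose that this inequality holds and that some $z\in\ZZ_a^r$ satisfies $\dist(Yz,\NN)\le\eta\sqrt{rm}$. The box $z+\prod_j[-\eta\lambda_j,\eta\lambda_j]$ lies in $\ZZ_{a/2}^r$. The average of $\norm{Y(z'-z)}_2^2$ over this box is at most $\eta^2rm/3$. So at least half of the box contributes to $V$, and $V\ge\frac12(\eta/3)^r$. By Markov's inequality, this has probability at most $2(3C/\eta)^re^{-cr/\eta^2}\le e^{-r}$ for small $\eta$.
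\end{proof}

\section{Lower bounds for the $\ell_1$ and $\ell_2$ norms}\label{s: lower}

\begin{proof}[Proof of Theorem \ref{t: main}]
Let $a=\min(\rho,\gamma/4)$, and take $\eta,\theta$ from Lemma \ref{l: block}. We may assume that $k$ exceeds a large constant. We may also assume that $k\le c_1N$ for a small constant $c_1$. Indeed, otherwise we append columns until $k=\lfloor c_1N\rfloor$; this can only decrease both minima, and it changes the required bounds by constant factors. By Lemma \ref{l: sparse}, it remains to consider spread vectors.

Put $r_0=\lfloor\theta k/2\rfloor$, and partition $\{1\etc n\}$ into blocks with sizes between $r_0$ and $2r_0$. Let $J$ be a block and $r=|J|$. Apply the construction of Section \ref{s: kernel}, listing the columns outside $J$ first. It gives a subspace $E$ of dimension $m=k-1+r\in[k,2k]$, which is determined by these columns and orthogonal to them. Write $P=P_E$. If $c_1$ is small, then by Lemma \ref{l: flat}(a) and \eqref{deloc},
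\begin{equation}\label{good E}
 \phi(E)\le\theta,\qquad\max_i\norm{Pe_i}_2^2\le C(k+\log N)/N
\end{equation}
with probability at least $1-Ce^{-ck}$.

Assume \eqref{good E}, and apply Lemma \ref{l: Maurey} to $P$ with $\ell=\lfloor c_2k/\Lambda\rfloor$. By \eqref{count}, the number of balls is at most $e^{r_0}$ if $c_2$ is small. Since $\log N\le\Lambda+k$, their radius is at most $C\sqrt{\Lambda/N}$. Put $t=c_3k\sqrt{N/\Lambda}$ with $c_3$ small. Rescaling, we obtain a set $\NN_J\subset E$, determined by $E$, such that $0\in\NN_J$, $|\NN_J|\le e^r$, and
\begin{equation}\label{close}
 \dist(Py,\NN_J)\le\eta\sqrt{r_0k}\qquad\text{whenever }\norm y_1\le t .
\end{equation}

Call $J$ \emph{good} if \eqref{good E} holds and
\begin{equation}\label{far}
 \dist\Big(\sum_{j\in J}z_jPX_j,\ \NN_J\Big)>\eta\sqrt{r_0k}\qquad\text{for all }(z_j)_{j\in J}\in\ZZ_a^r .
\end{equation}
Lemma \ref{l: block}, applied conditionally on the columns outside $J$, shows that $J$ is good with probability at least $1-Ce^{-ck}$. By Markov's inequality, with probability at least $1-Ce^{-ck}$ the blocks which are not good have total size less than $\gamma n/2$. Assume this event.

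Let $x$ be spread and $z=\sqrt n\,x$. Then $|z_j|\ge a$ for at least $\gamma n$ indices. The blocks with $\norm{z|_J}_2^2>|J|/a^2$ have total size at most $a^2n$. The blocks containing fewer than $a|J|$ of these indices together contain at most $an$ of them. Hence the blocks with $z|_J\in\ZZ_a^{|J|}$ have total size at least $\gamma n-2an\ge\gamma n/2$, and one of them is good.

For this block $PAz=\sum_{j\in J}z_jPX_j$. Comparing \eqref{close} with \eqref{far} gives $\norm{Az}_1>t$. Since $0\in\NN_J$, inequality \eqref{far} also gives $\norm{Az}_2>\eta\sqrt{r_0k}\ge ck$. Dividing by $\sqrt n\le\sqrt N$ proves both bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t: square}]
We may assume that $0<t\le1$ and, by Lemma \ref{l: sparse}, consider only spread vectors. For each $j$ let $y_j$ be a unit vector spanning the subspace $E_1$ built from the columns other than $X_j$. Call $j$ good if
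\[
 \norm{y_j}_\infty\le C\sqrt{(\log N)/N}\qquad\text{and}\qquad|\pr{y_j}{X_j}|>t .
\]
By \eqref{deloc} and Lemmas \ref{l: flat}(a) and \ref{l: tensor}(d), this fails with probability at most $Ct+Cd^{-c}$. By Markov's inequality, outside an event of probability $Ct+Cd^{-c}$, fewer than $\gamma N$ indices fail. Then every spread $x$ has a good index $j$ with $|x_j|\ge\rho/\sqrt N$, and
\[
 |\pr{Ax}{y_j}|=|x_j|\,|\pr{X_j}{y_j}|>\rho t/\sqrt N .
\]
Therefore $\norm{Ax}_2>\rho t/\sqrt N$ and $\norm{Ax}_1>ct/\sqrt{\log N}$. Rescaling $t$ finishes the proof.
\end{proof}

\section{Optimality of the bounds}\label{s: upper}

We first show that $A$ has many small singular values, and that the corresponding singular vectors are delocalized.

\begin{lemma}\label{l: small}
There is a constant $b$ such that for each $k\le m\le N/4$ the following holds with probability at least $1-Ce^{-c\min(k,d)}$.
\begin{enumerate}
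\item[(a)] The matrix $A$ has at least $cm$ singular values not exceeding $bm/\sqrt N$.
\item[(b)] The spectral projection $\Pi$ of $AA^T$ corresponding to $[0,b^2m^2/N]$ satisfies $\norm{\Pi y}_2\le C\sqrt{m/N}\,\norm y_2$ for all $\lfloor cm/\Lambda\rfloor$-sparse $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A_l$ consist of the first $N-l$ columns of $A$. By Theorem \ref{t: main} and the union bound, we may assume that
\begin{equation}\label{all l}
 s_{N-l}(A_l)\ge cl/\sqrt N\qquad\text{for all }k\le l<N .
\end{equation}

(a) Partition the columns of $A_m$ into blocks with sizes between $m$ and $2m$. For a block $J$, let $E$ be the orthogonal complement of the other columns of $A_m$. Under \eqref{all l} we have $\dim E\le3m$. Conditionally on any such $E$, the events $\norm{P_EX_j}_2^2\le12m$, $j\in J$, are independent and have probability at least $3/4$. So fewer than half of them occur with probability at most $e^{-m/8}$. Apply Markov's inequality to the total size of the blocks where this happens. Outside an event of probability $2e^{-m/8}$, at least a quarter of the columns of $A_m$ lie within $\sqrt{12m}$ of the span of the others.

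Let $t_0\le t_1\le\cdots$ be the singular values of $A_m$. The sum of the inverse squares of the distances from each column to the span of the others equals $\sum_it_i^{-2}$; see \cite{TV}. Hence $\sum_it_i^{-2}\ge N/(64m)$. Interlacing and \eqref{all l} give $t_i\ge c(m+i)/\sqrt N$. If exactly $\nu$ of the $t_i$ are at most $bm/\sqrt N$, then
\[
 \frac N{64m}\le\frac{C\nu N}{m^2}+\sum_{i\ge0}\min\Big(\frac N{b^2m^2},\frac{CN}{(m+i)^2}\Big)\le\frac{C\nu N}{m^2}+\frac{CN}{bm}.
\]
For large $b$ this forces $\nu\ge cm$. The min-max principle transfers the conclusion from $A_m$ to $A$.

(b) Put $l_i=\min(2^im,N)$ and $s=\lfloor cm/\Lambda\rfloor$ with $c$ small. Apply Theorem \ref{t: deloc} to $(1/2)$-nets of the unit spheres of all $s$-dimensional coordinate subspaces. By \eqref{count} and the union bound, with probability at least $1-Ce^{-cm}$ we have $\norm{P_{l_i}y}_2\le C\sqrt{l_i/N}$ for all $i\ge0$ and all $s$-sparse unit vectors $y$.

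Let $w$ be a unit vector in the range of $\Pi$, and let $m\le l<N$. Then $\norm{A_l^Tw}_2\le bm/\sqrt N$. By \eqref{all l}, we have $E_l=\ker A_l^T$ and $\norm{w-P_lw}_2\le Cm/l$. The decomposition $w=P_mw+\sum_i(P_{l_{i+1}}-P_{l_i})w$ therefore gives
\[
 |\pr wy|\le\norm{P_my}_2+C\sum_{i\ge0}2^{-i}\norm{P_{l_{i+1}}y}_2\le C\sqrt{m/N}.\qedhere
\]
\end{proof}

The next lemma is deterministic.

\begin{lemma}\label{l: entropy}
For every $\sigma\in(0,1/8]$ there is $c>0$ with the following property. Let $s$ be an integer with $1/c\le s\le cN$. Let $Q$ be an $N\times N$ matrix with $\norm Q_{HS}^2\ge8\sigma N$ and $\norm{Qy}_2\le\norm y_2$ for all $s$-sparse $y$. Then at least $c(N/s)^{cs}$ Euclidean balls of radius $c/\sqrt s$ are needed to cover $QB_1^N$.
\end{lemma}

\begin{proof}
Put $q=\lfloor\sigma^2s/2\rfloor$. Let $y$ be uniformly distributed over the vectors in $\{0,\pm1\}^N$ with exactly $q$ non-zero coordinates. Then $\norm{Qy}_2^2\le q$ and $\E\norm{Qy}_2^2\ge8\sigma q$. Hence $\norm{Qy}_2^2\ge4\sigma q$ with probability at least $4\sigma$.

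Fix a value $y'$ with this property, and put $v=Q^TQy'$. We have $\norm{v|_I}_2\le\sqrt q$ whenever $|I|\le s$. So the set $I_0=\{i:|v_i|\ge\sigma\}$ has fewer than $s$ elements. If $\norm{Qy-Qy'}_2\le\sqrt{\sigma q}$, then
\[
 2\sigma q\le\tfrac12\norm{Qy'}_2^2\le\pr yv\le\sigma q+\sqrt{q\,|I_0\cap\supp y|},
\]
and thus $|I_0\cap\supp y|\ge\sigma^2q$. This has probability at most $2^q(s/N)^{\sigma^2q}$. Since $y/q\in B_1^N$, a covering of $QB_1^N$ by balls of radius $\frac12\sqrt{\sigma/q}$ needs at least $4\sigma2^{-q}(N/s)^{\sigma^2q}$ balls.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t: upper}]
The bound on $s_n(A)$ is Lemma \ref{l: small}(a) with $m=k$ if $k\le N/4$. Otherwise it follows from $s_n(A)\le\norm{X_1}_2\le\sqrt N$.

Now let $k\ge\log N$, so that $k\ge\Lambda$. Put $m=Lk$, where $L$ is a large integer constant chosen below. Since $\mu(A)\le\norm{X_1}_1\le N$, we may assume that $k/N$ is small in terms of $L$. We may also assume that $\mu(A)>0$. The constants below do not depend on $L$.

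Assume the conclusions of Lemma \ref{l: small}. Then $Q=c\sqrt{N/m}\,\Pi$ satisfies the hypotheses of Lemma \ref{l: entropy} with $s=\lfloor cm/\Lambda\rfloor$ and a constant $\sigma$. Moreover, $\log(N/s)\ge\Lambda/2$. So there is $c_1\in(0,1)$ such that
\begin{equation}\label{no cover}
 QB_1^N\text{ cannot be covered by }e^{c_1m}\text{ balls of radius }c_1\sqrt{\Lambda/m}.
\end{equation}

We now build a covering by a standard argument related to Carl's inequality \cite{C}. The space $H=A\R^n$ has codimension $k-1$. Lifting an $\e$-net of the unit ball of $\ell_1^N/H$ gives a set $\NN\subset B_1^N$ with $|\NN|\le(3/\e)^k$ and
\[
 B_1^N\subset\NN+\e B_1^N+(H\cap3B_1^N).
\]
If $Ax\in3B_1^N$, then $\norm x_2\le3/\mu(A)$. Since $\norm{\Pi A}\le bm/\sqrt N$, this gives $\norm{QAx}_2\le C\sqrt m/\mu(A)$. By Lemma \ref{l: Maurey} with $\ell=\lfloor k/\Lambda\rfloor$ and by \eqref{count}, the set $QB_1^N$ is covered by $50^k$ balls of radius $2\sqrt{\Lambda/k}$. Hence it is also covered by $(150/\e)^k$ balls of radius
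\[
 2\e\sqrt{\Lambda/k}+C\sqrt m/\mu(A).
\]
Take $\e=c_1/(4\sqrt L)$, and choose $L$ so large that $150/\e\le e^{c_1L}$. Then \eqref{no cover} forces $C\sqrt m/\mu(A)\ge\frac{c_1}2\sqrt{\Lambda/m}$, that is, $\mu(A)\le CLk/\sqrt\Lambda$.
\end{proof}

\begin{remark}
Several points are not settled here. We expect that the term $d^{-c}$ in Theorem \ref{t: square} can be replaced by $e^{-cd}$. We have not proved the matching upper bound for $\mu(A)$ when $k<\log N$, and we do not claim that the dependence on $\e$ in Corollary \ref{c: Kashin} is optimal. Finally, our proofs need independent factors and fixed $K$, so they cover neither the tensor powers of \cite{Lu} nor the growing degrees of \cite{V}.
\end{remark}

\end{document}
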